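# A short proof of longitudinal rigidity for quasiconformal Anosov flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Fang–Foulon–Hasselblatt theorem on uniformly quasiconformal, transversely symplectic Anosov flows: the bundle $E^u\oplus E^s$ is Zygmund-regular, and higher regularity makes the flow algebraic. We do not assume the classification of these flows. We derive it from an explicit formula for the symplectic form, and then read the regularity statements off one integral identity. We also show by examples that the announced statement needs correcting when the smoothness of the flow is a finite integer.

## 1. Introduction

### The theorem

Let $M$ be a closed connected manifold of dimension $2n+1\ge5$. Let $\varphi:\mathbb R\times M\to M$ be a $C^k$ Anosov flow with generator $X$ and splitting $TM=\mathbb RX\oplus E^u\oplus E^s$. We write $W^u,W^s$ for the strong foliations and $W^{cu},W^{cs}$ for the weak ones. Throughout, $\varphi$ is

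- *uniformly quasiconformal*: $\|L\|\,\|L^{-1}\|$ is bounded over all maps $L=d\varphi^t|E^u_x$ and $L=d\varphi^t|E^s_x$;
- *transversely symplectic*: there is a closed $C^1$ two-form $\omega$ with kernel $\mathbb RX$.

The *canonical form* $A$ is defined by $A(X)=1$ and $\ker A=E^u\oplus E^s$. It is the only continuous invariant 1-form with $A(X)=1$. A continuous map $a$ is *Zygmund* if $a(x+h)+a(x-h)-2a(x)=O(|h|)$ uniformly in local coordinates. It is *little Zygmund* if this expression is $o(|h|)$.

As in [FH03] (see [GR, §2.4]), the cocycle is the mixed Hessian of a return time. Choose $C^2$ transversals $\Sigma_x$, tangent at $x$ to $E^u\oplus E^s$ and depending $C^2$-continuously on $x$. Define $\theta_x$ near $x$ by $X\theta_x=1$ and $\theta_x|\Sigma_x=0$. The function
$$\rho_{x,T}=\theta_{\varphi^Tx}\circ\varphi^T-\theta_x$$
measures the height of $\varphi^T\Sigma_x$ over $\Sigma_{\varphi^Tx}$. It is constant along orbits and has a critical point at $x$. The *longitudinal KAM-cocycle* is the curvature
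$$K_T(x)=\operatorname{Hess}_x\rho_{x,T}\big|_{E^u\times E^s}.$$
It satisfies $K_{T+T'}=K_T+(\varphi^T)^*K_{T'}$. It is a *coboundary* if $K_T=(\varphi^T)^*B-B$ for a continuous section $B$ of $(E^u\otimes E^s)^*$. Other transversals change $K$ by the coboundary of $\operatorname{Hess}_x(\theta'_x-\theta_x)$, so its cohomology class is well defined.

Put $C^{k_*}=C^k$ if $k=\infty$ or $k$ is not an integer, and $C^{k_*}=\bigcap_{r<k}C^r$ otherwise.

**Theorem A.** *Let $2<k\le\infty$. Then $E^u\oplus E^s$ is Zygmund, and the following are equivalent.*

1. *$E^u\oplus E^s$ is little Zygmund.*
2. *$K$ is a coboundary.*
3. *$E^u\oplus E^s$ is Lipschitz.*
4. *A finite cover of $\varphi$ is $C^{k_*}$-conjugate to the flow of $X_0/(c+\alpha(X_0))$. Here $X_0$ generates the geodesic flow of a closed real hyperbolic manifold or the suspension of a symplectic Anosov automorphism of a torus, $c>0$ is constant, and $\alpha$ is a smooth closed 1-form with $c+\alpha(X_0)>0$.*
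5. *$E^u\oplus E^s$ is $C^1$.*

The flows in (4) are exactly the constant rescalings of canonical time-changes of the algebraic models.

The main theorem of [FH10a] is printed with $k\ge2$ and a $C^k$ conjugacy. For $k=\infty$ and for non-integer $k$, Theorem A contains it in full. For integer $k$, Theorem A excludes $k=2$ and loses an arbitrarily small amount of regularity in the conjugacy. Both changes are necessary, because the printed statement is false in these cases.

**Theorem B.**

*(a) There is a $C^2$ flow as above for which $E^u\oplus E^s$ is not Zygmund.*

*(b) For every integer $k\ge2$ there is a $C^k$ flow as above that satisfies (1) and (3) but admits no $C^k$ conjugacy as in (4).*

*(c) For $k=2$, conditions (2), (5) and (4) with a $C^2$ conjugacy remain equivalent, and so imply (1) and (3).*

Sections 2–5 prove Theorem A. Section 6 proves Theorem B and is not needed for Theorem A.

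### Earlier work and what is new

The three-dimensional case is due to Foulon and Hasselblatt [FH03]; see [LXZ] for a recent partially hyperbolic version. The only proof I know in higher dimensions is the one announced in [FH10a]. It has three parts:

- Zygmund regularity and (1)⇒(2)⇒(3), proved in [FFH];
- Fang's classification of smooth flows up to orbit equivalence [Fa], which builds on Kanai [Ka] and Sadovskaya [Sa];
- two separate rigidity theorems for Lipschitz forms [FH10b]. One uses a Kanai connection and arguments of Benoist–Foulon–Labourie. The other uses Jordan forms and mixing.

We assume none of these results. The simplifications are as follows.

- Closedness of $\omega$ determines it explicitly in linearizing charts (§2).
- Recording a scale turns the developing map into a local isometry, so its completeness is automatic. This gives the classification, also in finite smoothness (§3).
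- One identity gives Zygmund regularity as $t\to+\infty$, and the jump from (1) or (3) to $C^1$ as $t\to-\infty$ (§4). We need neither Livšic's periodic orbit theorem nor calculus of Lipschitz forms, and the two models are treated together.

Several ideas are borrowed. Lemmas 1 and 2 are versions of results in [Sa], reproved here in finite smoothness. Liouville's theorem and transverse geometric structures are used in [Fa]. The curvature argument for $n=2$ is in the spirit of Ghys [Gh], and the change of time in §3 is a form of Parry's synchronization [Pa]. Averaging a form over a homogeneous space appears in [FH10a].

### Standard tools

We use stable manifold theory, Rademacher's theorem, and the following facts.

- **$C^1$ section theorem** [HPS, Ha]. The weak unstable bundle of a $C^2$ Anosov flow is $C^1$ if, for some $T>0$ and at every point,
$$\|d\varphi^T|E^s\|\,\|(d\varphi^T|E^s)^{-1}\|\,\|(d\varphi^T|E^u)^{-1}\|<1.$$
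- **Mean ergodic theorem.** For a bounded, strongly continuous one-parameter group on a Hilbert space, the time averages of a vector converge as $T\to\pm\infty$ to the same invariant vector.
- **Liouville's theorem** [Har]. A conformal $C^1$ local diffeomorphism of a domain in $\mathbb R^n$, $n\ge3$, is Möbius.
- **Journé's lemma** [Jo]; see also [DX, Lemma 3.2]. Let $r\notin\mathbb N$. A function that is uniformly $C^r$ along two complementary continuous foliations with uniformly $C^r$ leaves is $C^r$.
- **Bieberbach and Selberg** [Ra]. In a discrete cocompact group of Euclidean isometries, the translations form a lattice of finite index. A discrete cocompact group of hyperbolic isometries has a torsion-free subgroup of finite index.

In §§2–5, $r$ is any finite non-integer with $2<r\le k$. The objects we construct can be taken independent of $r$, so those shown to be $C^r$ are $C^{k_*}$.

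## 2. The transverse geometry

By Cartan's formula, $\omega$ is invariant. It therefore vanishes on each weak bundle and pairs $E^u$ perfectly with $E^s$. So both bundles have dimension $n$, and $A\wedge\omega^n$ is an invariant volume. Duality and quasiconformality give
$$|d\varphi^tv|\,|d\varphi^tw|\le C|v|\,|w|\qquad(v\in E^u_x,\ w\in E^s_x,\ t\in\mathbb R).\tag{2.1}$$
By quasiconformality, the section theorem applies to the flow and to its inverse. Thus both weak foliations are $C^1$.

**Lemma 1.** *For $i=u,s$ there are diffeomorphisms $\ell^i_x:W^i(x)\to E^i_x$ with $\ell^i_x(x)=0$, $d_x\ell^i_x=I$, and $\ell^i_{\varphi^tx}\circ\varphi^t=d\varphi^t\circ\ell^i_x$. On local leaves they are uniformly $C^r$ and depend $C^2$-continuously on $x$.*

*Proof.* Take $i=s$. For large $T$, the maps $L_x=d\varphi^T|E^s_x$ satisfy $\|L_x\|<\frac12$ and $\|L_x^{-1}\|\|L_x\|^2<\frac12$. Write the local leaves as graphs over $E^s_x$, so that $\varphi^T$ becomes a family of maps $F_x$. After dilating the coordinates, $F_x$ is as $C^r$-close to $L_x$ on the unit ball as we wish.

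Consider families $q_x$ of maps from the unit ball of $E^s_x$ to $E^s_x$, with $q_x(0)=0$ and $Dq_x(0)=0$, normed by $\sup_x\|D^2q_x\|_{C^{r-2}}$. By the chain rule, the operator
$$(\mathcal Tq)_x=L_x^{-1}\,q_{\varphi^Tx}\circ F_x$$
has norm less than $1$. Hence $q=\mathcal Tq+(L^{-1}F-\mathrm{id})$ is solved by a Neumann series, whose terms are $C^2$-continuous in $x$. Then $\ell=\mathrm{id}+q$ is equivariant under $\varphi^T$, and equivariance extends it to whole leaves.

Iterating the same contraction shows that $\ell$ is the only $\varphi^T$-equivariant family with $\ell_x(v)=v+O(|v|^2)$ uniformly. Since $(d\varphi^t)^{-1}\ell_{\varphi^tx}\varphi^t$ is another such family, $\ell$ is equivariant for all $t$. ∎

For $y$ near $x$, set
$$u_x(y)=\ell^u_x\big(W^{cs}_{loc}(y)\cap W^u_{loc}(x)\big),\qquad s_x(y)=\ell^s_x\big(W^{cu}_{loc}(y)\cap W^s_{loc}(x)\big).$$
We call $\psi_x=(u_x,s_x)$ a *chart*. It is a $C^1$ submersion whose fibres are orbit segments. Its derivative at $y$ is continuous in $(x,y)$, and at $y=x$ it is the projection to $E^u\oplus E^s$. Write $\Pi_{xy}=du_x|E^u_y$.

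Call $(x,y)$ an *asymptotic pair* if $y\in W^s_{loc}(x)$ or $y\in W^u_{loc}(x)$. Let $t\to+\infty$ in the first case and $t\to-\infty$ in the second. Then $x_t=\varphi^tx$ and $y_t=\varphi^ty$ approach each other, and
$$d\psi_{x_t}\circ d\varphi^t=d\varphi^t\circ d\psi_x\quad\text{on }T_yM.\tag{2.2}$$

**Lemma 2.** *$E^u$ has a continuous invariant conformal structure for which all $\Pi_{xy}$ are conformal. The same holds for the $\omega$-dual structure on $E^s$ and the maps $ds_x|E^s_y$.*

*Proof.* We use Hopf's argument. Fix a continuous metric $m$ on $E^u$. By quasiconformality, the operators $|\det(d\varphi^t|E^u)|^{-2/n}(\varphi^t)^*$ form a bounded group on $L^2$ fields of quadratic forms. The images $m_t$ of $m$ satisfy $C^{-1}m\le m_t\le Cm$.

By the mean ergodic theorem, there are $T_j\to\infty$ such that $\frac1T\int_0^Tm_t\,dt$ converges along $T=\pm T_j$ to a common metric $\bar m$ almost everywhere. The set $Z$ where this happens is flow-invariant, and so is the conformal class of $\bar m$.

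For an asymptotic pair, $\Pi_{x_ty_t}$ is asymptotically isometric for $m$. So (2.2) gives
$$\Pi_{xy}^*m_t(x)-|\det\Pi_{xy}|^{2/n}m_t(y)\to0.$$
Thus $\Pi_{xy}$ is $\bar m$-conformal for asymptotic pairs in $Z$. Read in a chart, the class $[\bar m](u,s)$ on $Z$ is therefore independent of $s$, and for each fixed $s$ it agrees with a continuous function of $u$. By Fubini's theorem, it agrees almost everywhere with a continuous conformal structure, which is then invariant.

Now take any continuous invariant conformal structure. For an asymptotic pair, (2.2) shows that $\Pi_{xy}$ has the same distortion as $\Pi_{x_ty_t}$. This tends to $1$, so $\Pi_{xy}$ is conformal. For general $y$, choose $z\in W^u_{loc}(x)$ and $y'=\varphi^\tau y\in W^s_{loc}(z)$. Then $\Pi_{xy}=\Pi_{xz}\Pi_{zy'}d\varphi^\tau$ is conformal. This paragraph applies equally to $E^s$. ∎

Choose conformal linear coordinates on $E^u_x$ and the $\omega$-dual coordinates on $E^s_x$. A chart $(u,s)$ now takes values in a product of small balls in $\mathbb R^n$. Changes of chart have the form $(h_1(u),h_2(s))$, with $h_1,h_2$ conformal and $C^1$. Let $z^*=z/|z|^2$ denote inversion of $S^n=\mathbb R^n\cup\{\infty\}$.

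**Lemma 3.** *In each chart,*
$$\omega=\sum_{i,j}\frac{\partial p_j}{\partial u_i}\,du_i\wedge ds_j,\qquad p(u,s)=(u^*+\kappa s)^*,$$
*for a constant $\kappa$. Here $\kappa\in\mathbb R$ if $n\ge3$, and $\kappa\in\mathbb C=\mathbb R^2$ if $n=2$.*

*Proof.* The weak leaves are isotropic, so $\omega=\sum\Omega_{ij}(u,s)\,du_i\wedge ds_j$. This form is continuous and closed in the sense of distributions. By Lemma 2, $\Omega$ is a conformal matrix.

We have $\Omega=I$ on the axes $u=0$ and $s=0$. Indeed, take an asymptotic pair and $v\in E^u_y$, $w\in E^s_y$. By (2.2), the difference $\omega_y(v,w)-\omega_x(du_xv,ds_xw)$ is unchanged by flowing. By continuity and (2.1), it tends to $0$.

*Case $n\ge3$.* By closedness, $p_j(u,s)=\int_0^u\sum_i\Omega_{ij}\,du_i$ satisfies $\partial p_j/\partial u_i=\Omega_{ij}$, and the form $\langle p(u,s),ds\rangle$ is closed for each fixed $u$.

By Liouville's theorem, $p(\cdot,s)$ is Möbius. It fixes $0$ with derivative $I$, so inversion conjugates it to a translation: $p^*=u^*+b(s)$. Here $b$ is continuous and $b(0)=0$. For a unit vector $e$, uniformly in $s$,
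$$p(\varepsilon e,s)=\varepsilon e+\varepsilon^2(I-2ee^{\mathsf T})\,b(s)+O(\varepsilon^3).$$
Hence $\langle(I-2ee^{\mathsf T})b,ds\rangle$ is closed. Summing over an orthonormal basis shows that $(n-2)\langle b,ds\rangle$ is closed. Therefore $\langle b,e\rangle\,d\langle s,e\rangle$ is closed, which means that $\langle b(s),e\rangle$ depends only on $\langle s,e\rangle$.

As $e$ is arbitrary, $b(s)-b(s')$ is always parallel to $s-s'$. Taking $s'=0$ gives $b(s)=\kappa(s)s$. Taking $s,s'$ linearly independent then shows that $\kappa$ is constant.

*Case $n=2$.* Put $\sigma=\bar s$. Then $\omega=\operatorname{Re}(w\,du\wedge d\sigma)$, where $w$ is nowhere zero and equals $1$ on the axes. The equation $d\omega=0$ is the Cauchy–Riemann system for $w(u,\sigma)$, so $w$ is holomorphic. Consider the curvature
$$R=-\tfrac12w^{-1}\partial_u\partial_\sigma\log w.$$
Changes of chart are holomorphic in both variables or antiholomorphic in both. They respectively preserve or conjugate $R$. So $|R|$ is a continuous flow-invariant function on $M$. Such a function is constant along stable and unstable leaves, and hence constant. Being holomorphic, $R$ is then constant in each chart.

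The equation $\partial_u\partial_\sigma\log w=-2Rw$, with $\log w=0$ on the axes, determines the Taylor series of $\log w$ recursively. Its solution is $w=(1+Ru\sigma)^{-2}$. Thus we may take $p=u/(1+Ru\bar s)=(u^*+\bar Rs)^*$. ∎

Consider two geometries $(G,\mathcal O)$.

- **Flat:** $\mathcal O=\mathbb R^n\times\mathbb R^n$, and $G$ consists of the maps $(u,s)\mapsto(Qu+a,\,Q^{-\mathsf T}s+b)$ with $Q$ a conformal matrix.
- **Curved:** $\mathcal O=(S^n\times S^n)\setminus\text{diagonal}$, and $G=\operatorname{Isom}\mathbb H^{n+1}$ is the Möbius group, acting diagonally.

**Lemma 4.** *For one of these geometries, the orbit foliation is defined by local $C^r$ submersions to $\mathcal O$ with transition maps in $G$. Their first components are the maps $u_x$.*

*Proof.* Compare Lemma 3 in two overlapping charts and integrate in $u$. Locally,
$$p(u,s)=Dh_2(s)^{\mathsf T}\,p'\big(h_1(u),h_2(s)\big)+\text{(a function of }s).\tag{2.3}$$
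Since $Dh_2(s)$ is conformal, this shows that $h_1$ is Möbius, also when $n=2$. It also shows that $h_1$ carries the pole $\eta(s)=(-\kappa s)^*$ of $p(\cdot,s)$ to the pole $\eta'(h_2(s))$.

The map $\eta$ is constant if $\kappa=0$ and is an embedding otherwise. As $M$ is connected, $\kappa$ vanishes in all charts or in none. In the first case $p=u$, and (2.3) says that $(h_1,h_2)$ lies in the flat group. In the second case, the maps $(u,\eta(s))$ take values in the curved model and have transitions $(h_1,h_1)$.

Finally, $u_x$ is constant along $W^{cs}$. On $W^u_{loc}(y)$ it equals $\ell^u_y$ followed by a Möbius map that depends continuously on $y$. By Journé's lemma $u_x$ is $C^r$, and likewise $s_x$. ∎

## 3. The flow is a time-change of an algebraic flow

Let $\widetilde N$ be the space of triples $(u,s,\|\cdot\|)$, where $(u,s)\in\mathcal O$ and $\|\cdot\|$ is a norm in the standard conformal class on the tangent space at $u$. Let $g^t$ multiply the norm by $e^t$, and call its generator $X_0$. The group $G$ commutes with $g^t$ and acts transitively on $\widetilde N$ with stabilizer $O(n)$. It therefore preserves a Riemannian metric.

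In the flat case, $\widetilde N=\mathbb R^{2n}\times\mathbb R$. In the curved case, $\widetilde N=T^1\mathbb H^{n+1}$ and $g^t$ is the geodesic flow: a unit vector corresponds to its forward and backward endpoints, together with the visual metric from its base point at the forward endpoint. Since $n\ge2$, $\widetilde N$ is simply connected in both cases.

**Proposition 5.** *There are a discrete cocompact subgroup $\Gamma\subset G$, acting freely on $\widetilde N$, and a positive $C^r$ function $f$ on $N=\Gamma\backslash\widetilde N$, such that $\varphi$ is $C^r$-conjugate to the flow of $X_0/f$. Up to a finite cover and constant rescaling, $(N,g^t)$ is one of the algebraic flows in (4).*

*Proof.* Continuing the submersions of Lemma 4 along paths gives a developing map $D:\widetilde M\to\mathcal O$. It is equivariant for a homomorphism $\pi_1M\to G$. Equivariant lifts $\Psi:\widetilde M\to\widetilde N$ of $D$ are sections of a principal $\mathbb R$-bundle over $M$, so a partition of unity gives a $C^r$ lift. Define a $C^r$ cocycle $\nu$ over $\varphi$ by
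$$\Psi(\varphi^tx)=g^{\nu(x,t)}\Psi(x).$$
The norm recorded by $\Psi$ pulls back to a continuous norm on $E^u$, which $d\varphi^t$ multiplies by $e^{\nu(x,t)}$. Hence $\nu(\cdot,T)>0$ for some large $T$.

Replace $\Psi(x)$ by $g^{\bar\nu(x)}\Psi(x)$, where $\bar\nu(x)=\frac1T\int_0^T\nu(x,t)\,dt$. By the cocycle identity, the new lift satisfies
$$d\Psi(X)=T^{-1}\nu(\cdot,T)\,X_0.$$
As $D$ is a submersion with kernel $\mathbb RX$, the map $\Psi$ is a local diffeomorphism. The metric it pulls back from $\widetilde N$ descends to the compact manifold $M$, so it is complete. Hence $\Psi$ is a covering, and therefore a diffeomorphism. This proves the first assertion, with $f\circ\Psi=T/\nu(\cdot,T)$.

In the curved case, the second assertion is Selberg's lemma.

In the flat case, each $\gamma\in\Gamma$ translates the last coordinate of $\mathbb R^{2n}\times\mathbb R$ by some $\chi(\gamma)$. If $\chi(\gamma)\ne0$, then $\gamma$ acts hyperbolically on $\mathbb R^{2n}$ and has a fixed point there. So $g^t$ has an orbit in $N$ that closes after time $|\chi(\gamma)|$. Such times are bounded below, so $\chi(\Gamma)$ is discrete. It is nontrivial because $N$ is compact.

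Thus $N$ fibres over a circle, and $\ker\chi$ acts on $\mathbb R^{2n}$ as a discrete cocompact group of Euclidean isometries. Its translations form a lattice $\Lambda$ of finite index, which is normal in $\Gamma$. Choose $\gamma$ with $\chi(\gamma)<0$ and put the origin at its fixed point. Then $\Lambda\rtimes\langle\gamma\rangle$ has finite index in $\Gamma$. The corresponding cover is a constant-roof suspension of the symplectic Anosov automorphism $(Q,Q^{-\mathsf T})$ of $\mathbb R^{2n}/\Lambda$. ∎

## 4. Zygmund regularity and the equivalence of (1), (2), (3), (5)

We may now assume that $M=N$ and $X=X_0/f$, with $f\in C^{2+\epsilon}$ for some $\epsilon\in(0,1)$. Lift $f$ and $A$ to the compact $O(n)$-bundle $P=\Gamma\backslash G$ over $N$. Regard elements of
$$\mathfrak g=\mathfrak o(n)\oplus\mathbb RX_0\oplus\mathfrak u\oplus\mathfrak s$$
as vector fields on $P$. Here $\mathfrak u$ and $\mathfrak s$ are the two horospherical subalgebras or, in the flat case, the translations of the two factors. The flow $g^tx=x\exp(tX_0)$ preserves Haar measure. Its derivative multiplies $U\in\mathfrak u$ by $e^t$, multiplies $S\in\mathfrak s$ by $e^{-t}$, and fixes the other summands.

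We have $A(X_0)=f$ and $A(\mathfrak o(n))=0$. So only the functions $a_S=A(S)$ and $a_U=A(U)$ need study. We treat $a_S$; reversing time treats $a_U$.

Put $\tau_t=\int_0^tf\circ g^\sigma\,d\sigma$, so that $g^tx=\varphi^{\tau_t(x)}x$ on $N$. Differentiating gives $(g^t)^*A=A+d\tau_t$. Evaluating on $S$ gives the basic identity
$$e^{-t}a_S\circ g^t-a_S=S\tau_t=\int_0^te^{-\sigma}(Sf)\circ g^\sigma\,d\sigma\qquad(t\in\mathbb R).\tag{4.1}$$

For $Y\in\mathfrak g$, write $\delta_Ya(x)=a(xe^Y)+a(xe^{-Y})-2a(x)$. Then
$$\delta_Y(a\circ g^t)=(\delta_{dg^tY}a)\circ g^t,\qquad|\delta_Y(Sf)|\le C\min(1,|Y|^{1+\epsilon}).\tag{4.2}$$

**Zygmund regularity.** Letting $t\to+\infty$ in (4.1) gives
$$a_S=-\lim_{t\to+\infty}S\tau_t=-\int_0^\infty e^{-\sigma}(Sf)\circ g^\sigma\,d\sigma.\tag{4.3}$$
By (4.2),
$$|\delta_Ya_S|\le C\int_0^\infty e^{-\sigma}\min\big(1,(e^\sigma|Y|)^{1+\epsilon}\big)\,d\sigma\le C'|Y|.\tag{4.4}$$
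Similarly, first differences are at most $C\int_0^\infty e^{-\sigma}(e^\sigma|Y|)^\beta d\sigma$. So $A$ is $\beta$-Hölder for every $\beta<1$.

Compose such a map, on either side, with a $C^{1+\epsilon}$ map. By Taylor's formula, its second differences change only through the derivative of that map and an error $O(|h|^{\beta(1+\epsilon)})$, which is $o(|h|)$ for $\beta$ near $1$. So the conditions $O(|h|)$ and $o(|h|)$ mean the same for $A$ and for $\ker A$, in charts and for $\delta_Y$, and on both sides of the conjugacy. Thus (4.4) proves that $E^u\oplus E^s$ is Zygmund.

If $Y\in\mathfrak o(n)\oplus\mathbb RX_0\oplus\mathfrak s$, we can differentiate (4.3) under the integral, so $Ya_S$ is continuous. Consequently, *$a_S$ is $C^1$ if the distributional derivatives $Ua_S$ are continuous, and Lipschitz if they are bounded.*

**(1) or (3) implies (5).** Under (1), $\delta_{hU}a_S(x)=o(h)$ for every $x$. Under (3), this holds for almost every $x$, by Rademacher's theorem. In both cases, (4.4) and dominated convergence give $\|\delta_{hU}a_S\|_{L^1}=o(h)$.

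Apply $\delta_U$ to (4.1) and let $t\to-\infty$. The first term has $L^1$ norm $e^{-t}\|\delta_{e^tU}a_S\|_{L^1}$, which tends to $0$. Hence
$$\delta_Ua_S=\int_{-\infty}^0e^{-\sigma}\big(\delta_{e^\sigma U}Sf\big)\circ g^\sigma\,d\sigma=O(|U|^{1+\epsilon})$$
almost everywhere, and so everywhere by continuity. The difference quotients $q_h(x)=\big(a_S(xe^{hU})-a_S(x)\big)/h$ therefore satisfy
$$|q_{2h}(x)-q_h(x)|=\frac{|\delta_{hU}a_S(xe^{hU})|}{2h}\le Ch^\epsilon.$$
So $q_{2^{-j}}$ converges uniformly, and its limit $Ua_S$ is continuous. This proves (5).

**The cocycle.** Let $T=\tau_t(x)$. For $y$ near $x$ we have $\varphi^Ty=\varphi^{T-\tau_t(y)}g^ty$, so
$$\rho_{x,T}=\theta_{g^tx}\circ g^t-\theta_x+T-\tau_t.$$
Modulo $X$, which lies in the kernel of the Hessian, $\mathfrak u$ and $\mathfrak s$ represent $E^u$ and $E^s$, and $d\varphi^T$ agrees with $dg^t$ at $x$. The operator $US$ commutes with composition by $g^t$. Applying it at $x$ gives
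$$K_T(x)(U,S)=B_0(g^tx)-B_0(x)-US\tau_t(x),\qquad B_0(x)=(US\theta_x)(x).$$
So (2) holds exactly when there is a continuous section $B$ such that
$$US\tau_t=B(U,S)\circ g^t-B(U,S)\quad\text{for all }U,S,t.\tag{4.5}$$

**(5) implies (1) and (2).** Every $C^1$ map is little Zygmund. Applying $U$ to (4.1) gives (4.5) with $B(U,S)=Ua_S$. This expression is $O(n)$-equivariant, so it defines a section over $N$.

**(2) implies (3).** By (4.5), $US\tau_t$ is bounded uniformly in $t$. By (4.3), $Ua_S$ is then bounded. For $a_U$ we need the same bound on $SU\tau_t$. It holds because $[U,S]\in\mathfrak o(n)\oplus\mathbb RX_0$, while $\mathfrak o(n)$ annihilates $\tau_t$ and $X_0\tau_t=f\circ g^t-f$ is bounded.

## 5. The equivalence of (4) and (5)

Let $A_0$ be the canonical form of $g^t$; it is smooth.

**(4) implies (5).** By Cartan's formula, the smooth form $cA_0+\alpha$ is the canonical form of $X_0/(c+\alpha(X_0))$. Its pullback by a $C^2$ conjugacy is $C^1$.

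**(5) implies (4).** Let $c>0$ be the mean of $f$. We first show that $dA=c\,dA_0$.

The identity $(g^t)^*A=A+d\tau_t$ shows that the continuous form $dA$ is $g^t$-invariant and that $\iota_{X_0}dA=0$. By invariance, $dA$ vanishes on $\mathfrak u\times\mathfrak u$ and on $\mathfrak s\times\mathfrak s$. The same holds for $dA_0$. It remains to compute
$$w:=dA(U,S)=Ua_S-Sa_U-f\,A_0([U,S]).\tag{5.1}$$

The function $w$ is $g^t$-invariant and uniformly continuous. For $S'\in\mathfrak s$, it follows that
$$w(xe^{S'})-w(x)=w\big((g^tx)e^{e^{-t}S'}\big)-w(g^tx)\to0\qquad(t\to+\infty),$$
and similarly for $\mathfrak u$. So $w$ is invariant under the group $H$ generated by $\exp\mathfrak u$ and $\exp\mathfrak s$.

The orbits of $H$ are compact. They are tori in the flat case and the components of $P$ in the curved case. Average (5.1) over an orbit. The first two terms have mean zero. In the flat case $[U,S]=0$, and in the curved case $f$ has mean $c$. In both cases,
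$$w=-cA_0([U,S])=c\,dA_0(U,S).$$

Thus $A-cA_0$ is closed. Write it as $\alpha+dv$, with $\alpha$ smooth and closed and $v\in C^2$. By moving a smooth approximation of $v$ into $\alpha$, we may take $dv$ small. Then
$$f_1:=c+\alpha(X_0)=f-X_0v>0.$$

The function $\phi=X_0v=f-f_1$ is $C^r$, and
$$v(xe^S)-v(x)=\int_0^\infty\Big(\phi(g^tx)-\phi\big((g^tx)e^{e^{-t}S}\big)\Big)\,dt.$$
This formula and $X_0v=\phi$ show that $v$ is uniformly $C^r$ along the weak stable leaves of $g^t$. The same holds along its unstable leaves. By Journé's lemma, $v\in C^r$.

Let $\varphi_1$ be the flow of $X_1=X_0/f_1$, and put $\Phi(x)=\varphi_1^{v(x)}(x)$. Then
$$d\Phi(X)=\frac{f_1+X_0v}{f}\,X_1=X_1.$$
Modulo the flow direction, $d_x\Phi$ agrees with the invertible map $d_x\varphi_1^{v(x)}$. So $\Phi$ is a $C^r$ local diffeomorphism of $N$. It is homotopic to the identity, hence a diffeomorphism. Lifting it to the finite cover of Proposition 5 gives (4). **Theorem A is proved.** ∎

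## 6. Integer smoothness: proof of Theorem B

Let $L$ be the product of two copies of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, acting on $\mathbb T^4$. Take linear symplectic coordinates $z=(u,s)$ near $0$ in which $L(u,s)=(\lambda u,\lambda^{-1}s)$, with $\lambda>1$. The functions below are given near $0$ and cut off smoothly outside a small neighbourhood.

Write $E=o_j$ if $\varepsilon^{-j}E(\varepsilon z)\to0$ in $C^\infty_{loc}(\mathbb R^4\setminus\{0\})$ as $\varepsilon\to0$. Such a function, extended by $E(0)=0$, is $C^j$.

On the mapping torus $(z,1)\sim(Lz,0)$, consider
$$X_\phi=\frac{\partial_t}{1+\zeta(t)\phi(z)},\qquad\zeta\in C_c^\infty(0,1),\quad\int\zeta=1.$$
For $\phi\in C^k$ with small supremum, this is a $C^k$ time-change of the suspension of $L$. It therefore satisfies our standing hypotheses.

**(a)** Take $\phi=s_1|z|/\log(1/|z|)$, which is $o_2$. Let $b(x)$ be the value of $A(\partial_{s_1})$ at $z=(x,0,0,0)$, $t=0$. The identity $(g^1)^*A=A+d\tau_1$ gives, for small $x$,
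$$\lambda^{-1}b(\lambda x)=b(x)+\frac{|x|}{\log(1/|x|)}.$$
For $x>0$, the quotient $Z(x)=\big(b(x)+b(-x)-2b(0)\big)/x$ therefore satisfies $Z(\lambda x)-Z(x)=2/\log(1/x)$. Summing over $x=\lambda^{-j}$ gives a harmonic series. So $Z$ is unbounded and $E^u\oplus E^s$ is not Zygmund.

**(b)** Put $\mu(z)=\sin\log\log(1/|z|)$. Then $D^i\mu=o(|z|^{-i})$ for $i\ge1$, and $\mu\circ L-\mu=o_0$. If $q\ne0$ is a homogeneous polynomial of degree $j$, then $D^j(q\mu)=\mu D^jq+o(1)$. This is bounded but has no limit at $0$. So $q\mu$ is $C^{j-1}$ with Lipschitz derivatives, and is not $C^j$.

*Even $k$.* Let $v=\langle u,s\rangle^{k/2}\mu$. Then $\phi=v\circ L-v$ is $o_k$, hence $C^k$. The canonical form of $X_\phi$ is
$$A=d\Big(t+v+\phi\int_0^t\zeta\Big).$$
It is not $C^{k-1}$, which rules out a $C^k$ conjugacy as in (4).

For $k\ge4$, $A$ is $C^1$, so (1) and (3) hold. For $k=2$, $A$ is Lipschitz, and the second differences of $dv$ with step $h$ are $o(|h|)$. For $|z|\ge2|h|$ this follows from $D^3v=o(1/|z|)$. For $|z|\le2|h|$ it holds because, on the ball of radius $3|h|$, $dv$ differs by $o(|h|)$ from the linear map $\mu(h)\,d\langle u,s\rangle$.

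*Odd $k\ge3$.* Let $q=\langle u,s\rangle^{(k+1)/2}$. Its Hamiltonian vector field $Y$ is homogeneous of degree $k$ and satisfies $Y\circ L=LY$. Let $h$ be the time-one map of the Hamiltonian $q\mu$, whose vector field is $\mu Y+o_k$.

At scale $\varepsilon$, the rescaled field is $O(\varepsilon^{k-1})$. Its time-one map thus differs from the identity plus the field by $O(\varepsilon^{2k-2})$. Hence $h^{\pm1}=\mathrm{id}\pm\mu Y+o_k$. So $h$ is $C^{k-1}$ but not $C^k$, whereas
$$F:=hLh^{-1}=L+(\mu\circ L-\mu)LY+o_k=L+o_k$$
is a $C^k$ symplectic diffeomorphism. Its suspension is a $C^k$ flow, $C^{k-1}$-conjugate to that of $L$. It therefore satisfies the standing hypotheses and conditions (1) and (3).

A $C^k$ conjugacy as in (4) would make the invariant foliations of $F$ into $C^k$ foliations. But $h$ fixes both axes pointwise near $0$. So $h(u,s)$ is the intersection of the local stable leaf of $(u,0)$ with the local unstable leaf of $(0,s)$. Then $h$ would be $C^k$, a contradiction.

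**(c)** Lemma 1 holds with $r=2$, by the same proof. In §5, $v$ is $C^2$ without Journé's lemma. Only two steps need replacing.

*The charts in Lemma 4 are $C^2$.* Write $du_x=\Theta\vartheta$, where $\vartheta$ is an $\mathbb R^n$-valued $C^1$ form with kernel $TW^{cs}$ and $\Theta$ is a continuous matrix. As in Lemma 4, $\Theta$ has continuous derivatives along $W^u$. The flow of a $C^1$ field $V$ tangent to $W^{cs}$ preserves $u_x$, so $(V\Theta)\vartheta=-\Theta\,\mathcal L_V\vartheta$ is continuous too. Hence $\Theta$ is $C^1$, and Proposition 5 holds with $r=2$.

*(2) implies (5).* Write $B=B(U,S)$. Averaging (4.5) in time and using (4.3) gives $Ua_S=B-\bar B$, where $\bar B$ is the $L^2$ projection of $B$ onto the $g^t$-invariant functions. These functions are $H$-invariant, by the argument of §5 in the $L^2$ norm. So $\bar B$ is also the time average of the continuous function obtained by averaging $B$ over $H$-orbits. The flow on $P/H$ is equicontinuous, since $\exp(tX_0)$ is central in $G/H$. Hence $\bar B$ is continuous, and so is $Ua_S$. The same argument applies to $a_U$, since $[U,S]\tau_t$ is a multiple of $f\circ g^t-f$. ∎
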